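# Quantum criticality of magnons beyond integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free-fermion scaling at the saturation field has been derived from the Bethe ansatz for spin 1/2, and from effective field theory for higher spin. In this letter we prove it for the antiferromagnetic chain of arbitrary spin $S$, together with five corrections to scaling. Throughout the critical region, the free energy is given by one Yang–Yang equation built from the two-magnon phase shift, with an error of order $T^{9/2}$ up to logarithms. The expansion can be differentiated, so it also determines the magnetization, susceptibility, specific heat and Wilson ratio. The proof uses neither integrability nor the string hypothesis. We further show that the exponent $9/2$ is optimal, because three-magnon interactions enter at that order.

---

The saturation transition of an antiferromagnetic chain is a basic example of quantum criticality. The dilute magnons are expected to behave as free fermions with dynamical exponent $2$, whatever the spin and the microscopic couplings [1,2]. Measurements on the spin-1/2 compound CuPzN support this picture [3,4]. They also show sizeable corrections to scaling, since the small parameter is only $\sqrt{T/J}$.

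For spin 1/2, He *et al.* [5] obtained the scaling functions and an approximate closed form of the free energy from Takahashi's string equations [6]. Breunig *et al.* [4] derived the leading correction to scaling. These works, like the rigorous studies of the spin-1/2 chain [7], rest on integrability. For $S\ge1$ the two-magnon problem is still solvable [8], and its phase shift has been used to approximate the ground state near saturation [9], in the spirit of Sutherland's asymptotic Bethe ansatz [10]. For continuum bosons, Agerskov, Reuvers and Solovej [11] proved the first correction to the free-fermion ground state energy and listed positive temperature as an open problem. To our knowledge, not even the leading scaling function has been proved for the Heisenberg chain with $S\ge1$.

We obtain the following results. I) For every $S$ we prove the six terms of orders $T^{3/2},T^2,\dots,T^4$ in the free energy. II) We prove that the expansion may be differentiated any number of times, which gives six terms of each response function. III) We prove that no formula using only one- and two-magnon data can give the next term for all the chains considered. Complete proofs are in the supplementary materials.

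**Model and two-magnon phase shift.** We consider

$$
\mathcal H=2J\sum_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right)+D\sum_j (S^z_j)^2-H\sum_jS^z_j+\lambda\sum_j n_jn_{j+1}n_{j+2},\tag{1}
$$

where $n_j=S-S_j^z$ counts magnons, $J>0$ and $\Delta,D,\lambda\ge0$. The Heisenberg chain has $\Delta=1$ and $D=\lambda=0$. The last term serves to test the accuracy of the expansion. We set $g\mu_B=k_B=1$ and $2JS=1$, so $J=1$ for the model of Ref. [5].

The polarized state has energy $e_0=\Delta S+DS^2-HS$ per site, and the saturation field is $H_s=2(1+\Delta)+(2S-1)D$. A magnon has energy $e(k)+H-H_s$, where $e(k)=2-2\cos k$ and $k$ is measured from the band minimum. Two magnons scatter with the phase shift

$$
\tan\frac{\theta(k,q)}2=\frac{\Gamma\sin\frac{k-q}2}{1-\Gamma\cos\frac{k-q}2},\qquad
\Gamma(k,q)=\frac{(2-1/S)\cos\frac{k+q}2}{\cos k+\cos q+D}-\frac{\Delta}{2S\cos\frac{k+q}2}.\tag{2}
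$$

Since $\Gamma_0=\Gamma(0,0)<1$, the function $\theta$ is analytic near the origin. Up to terms of fifth order,

$$
\theta(k,q)=-a(k-q)+b_1(k-q)^3+b_2\,kq(k-q),\qquad a=\frac{\Gamma_0}{\Gamma_0-1},\tag{3}
$$

where $a$ is the scattering length. For the Heisenberg chain,

$$
\tan\frac\theta2=\tan\frac{k-q}2\left[S-1-S\tan\frac k2\tan\frac q2\right],\qquad a=1-S,\quad b_1=\frac{a^3-a}{12},\quad b_2=-\frac S4 .
$$

**Free energy in the critical region.** Let $x=(H_s-H)/T$ and $t=\sqrt T$. Put $e_t(\kappa)=t^{-2}e(t\kappa)$ and $\theta_t(\kappa,\kappa')=\theta(t\kappa,t\kappa')$. Consider the Yang–Yang equation [12]

$$
\varepsilon(\kappa)=e_t(\kappa)-x-\int\frac{d\kappa'}{2\pi}\,\partial_{\kappa'}\theta_t(\kappa',\kappa)\ln\left(1+e^{-\varepsilon(\kappa')}\right),\qquad
\sum_{r\ge0}t^rF_r(x)=\int\frac{d\kappa}{2\pi}\ln\left(1+e^{-\varepsilon(\kappa)}\right).\tag{4}
$$

We solve it as a formal power series in $t$, starting from $\varepsilon=\kappa^2-x$. Each $F_r$ is then a polynomial in the functions

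$$
G_\nu(x)=-\frac{\mathrm{Li}_\nu(-e^x)}{2\sqrt\pi},\qquad G_\nu'=G_{\nu-1}.
$$

**Theorem.** *For any $S$ and any $\Delta,D,\lambda\ge0$, the free energy per site of the infinite chain is*

$$
f=e_0-T^{3/2}\sum_{r=0}^5T^{r/2}F_r(x)+\mathcal R(T,x).\tag{5}
$$

*As $T\to0$, uniformly for $x$ in any bounded interval,*

$$
|\mathcal R|\le C\,T^{9/2}|\ln T|^{C},\qquad \left|(T\partial_T)^i\partial_x^j\mathcal R\right|\le C_{ij\epsilon}\,T^{9/2-\epsilon}
$$

*for all $i,j\ge0$ and $\epsilon>0$.*

The first four coefficients are

$$
\begin{aligned}
F_0&=G_{3/2},\qquad F_1=-a\,G_{1/2}G_{3/2},\qquad F_2=\frac{a^2}6\left(G_{3/2}^3\right)''+\frac1{16}G_{5/2},\\
F_3&=-\frac{a^3}{24}\left(G_{3/2}^4\right)'''+\left(\frac{3b_1}2-\frac a{16}\right)\left(G_{3/2}G_{5/2}\right)'-\frac{b_2}2G_{3/2}^2 .
\end{aligned}\tag{6}
$$

Two more iterations of (4) give $F_4$ and $F_5$.

For $S=1/2$, the closed form of Ref. [5] reproduces $F_0$, $F_1$ and the first term of $F_2$. It gives $-1/8$ in place of $1/16$ in the second term, because it drops the part of the bare energy that is quartic in the rapidity.

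In the Heisenberg chain the first correction is proportional to $S-1$. It therefore has opposite signs for $S=1/2$ and $S\ge3/2$, and it vanishes for $S=1$. The spin-1 chain first departs from free lattice fermions at order $T^3$, where $F_3=G_{3/2}^2/8$.

**Thermal and magnetic properties.** Differentiating (5) gives

$$
\begin{aligned}
S-M^z&=\sum_{r=0}^5T^{(r+1)/2}F_r'+O(T^{7/2-\epsilon}),\qquad
\chi=\sum_{r=0}^5T^{(r-1)/2}F_r''+O(T^{5/2-\epsilon}),\\
c_v&=\sum_{r=0}^5T^{(r+1)/2}\,\mathcal C_r+O(T^{7/2-\epsilon}),\qquad
\mathcal C_r=\left(\tfrac{r+1}2-x\partial_x\right)\left(\tfrac{r+3}2-x\partial_x\right)F_r .
\end{aligned}\tag{7}
$$

The terms with $r=0$ are the scaling functions of Ref. [5], now established for every spin. At $H=H_s$ the Wilson ratio $R_W=\frac{4\pi^2}3T\chi/c_v$ is

$$
R_W=\frac{16\pi^2}9\frac{\eta_{-1/2}}{\eta_{3/2}}\left[1-\frac{a\sqrt T}{2\sqrt\pi}\left(\frac{\eta_{-3/2}\,\eta_{3/2}}{\eta_{-1/2}}+\frac{\eta_{1/2}}3\right)+O(T)\right],\tag{8}
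$$

with $\eta_\nu=(1-2^{1-\nu})\zeta(\nu)$.

The specific heat peaks were used in Ref. [5] to locate the crossover lines. By the implicit function theorem, each nondegenerate maximum $x_*$ of $\mathcal C_0$ gives a peak at

$$
H_s-H=T\left[x_*-\sqrt T\,\frac{\mathcal C_1'(x_*)}{\mathcal C_0''(x_*)}+\cdots\right],
$$

and (7) fixes the bracket through order $T^{5/2}$.

**Limit of the two-magnon description.** A Bethe wave function built from (2) solves the Schrödinger equation except where three magnons meet. There it is antisymmetric in three momenta of size $t$, so its amplitude is reduced by $t^3$. The energy error is quadratic in this amplitude, and the probability of finding two other magnons nearby supplies a further factor $t^2$. The resulting error is $t^8$ per magnon, or $T^{9/2}$ per site. The proof makes this count rigorous on rings slightly longer than $T^{-1/2}$, and shows that such rings already determine the infinite chain.

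A three-body term of this order is also predicted for continuum fermions [13]. In our model it cannot be removed. For $S=1/2$ and $\Delta=D=0$ we prove

$$
f_{\lambda=1}-f_{\lambda=0}\ge c\,T^{9/2},\qquad c>0,\tag{9}
$$

although $e(k)$ and $\theta$ do not depend on $\lambda$.

In summary, the critical thermodynamics of the spin-$S$ chain agrees through six orders with that of an integrable gas having the same two-magnon scattering. The result holds in a critical fan $|H-H_s|\le x_0T$ of any fixed width $x_0$. It does not cover the Luttinger liquid at fixed $H<H_s$, and we have not computed the coefficient of $T^{9/2}$.

---

# Supplementary materials

We write $s=2S$, $\beta=1/T$ and $z=e^x$. A ring has $L$ sites and scaled length $M=Lt\ge1$. The variable $x$ lies in a fixed bounded interval and $t$ is small. Positive constants $c,C$ may depend on this interval and on the couplings, but not on $t$, $L$ or the magnon number.

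**I. Magnon Hamiltonian and a priori bounds.**

For even $L$, rotating every second spin by $\pi$ about the $z$ axis gives $\mathcal H=Le_0+K-(H_s-H)N$, where $N=\sum_jn_j$. In the occupation basis, a hop $n\to n^{ij}$ of one magnon from site $i$ to a neighbour $j$ has matrix element $-h$ in $K$, and $K$ has diagonal $d$, where

$$
\begin{aligned}
h&=s^{-1}\sqrt{n_i(s-n_i+1)(n_j+1)(s-n_j)},\\
d&=2N+\frac{2\Delta}s\sum_j n_jn_{j+1}+D\sum_j n_j(n_j-1)+\lambda\sum_j n_jn_{j+1}n_{j+2}.
\end{aligned}\tag{S1}
$$

We use this $K$ for rings of any length. Let $Z_L=\mathrm{Tr}\,z^Ne^{-\beta K}\ge1$ and $\mathcal P=\lim_L L^{-1}\ln Z_L$. Then $f=e_0-T\mathcal P$.

Write the components of a state as $\sqrt{\omega(n)}\,\psi(n)$, with $\omega(n)=\prod_j\binom s{n_j}s^{-n_j}\le1$. Then

$$
(K\psi)(n)=\sum_{|i-j|=1}n_i\left(1-\frac{n_j}s\right)\left[\psi(n)-\psi(n^{ij})\right]+W(n)\psi(n),\qquad W\ge\frac2s\sum_jn_jn_{j+1}.\tag{S2}
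$$

The first term is a nonnegative Dirichlet form with respect to $\omega$.

Label the magnons in cyclic order, $y_1\le\dots\le y_N\le y_{N+1}=y_1+L$. Define the *gaps* $g_i=y_{i+1}-y_i$ and put $U=\sum_i(1+g_i)^{-2}$. Let $\Pi$ project onto configurations with all $n_j\le1$. Let $K_F$ be the XX Hamiltonian on that space, which describes free fermions with dispersion $e(k)$. We claim that, for each fixed $z$,

$$
K\ge c\,(\Pi K_F\Pi+1-\Pi),\qquad K\ge c\,U\ \ (N\ge2),\qquad \mathrm{Tr}\,z^Ne^{-\beta K/4}\le e^{CM}.\tag{S3}
$$

Consider the hopping part of (S2) on one bond, plus $2n_jn_{j+1}/s$. A null vector is constant at fixed $n_j+n_{j+1}$ and vanishes wherever $n_jn_{j+1}>0$. The null space is therefore spanned by the empty state and the symmetric one-magnon state.

Let $K'_j$ be the XX bond term if $n_j,n_{j+1}\le1$, and the identity otherwise. It has the same null space, so $K\ge c\sum_jK_j'$. This sum conserves the multiply occupied sites and is at least their number. The first bound follows.

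These sites also cut the ring into open XX chains; if there are none, drop one bond. A chain of $\ell$ sites has modes $e(\pi m/\ell)$, $0\le m<\ell$, and contributes at most $(1+z)e^{C\ell t}$ to the trace. Each multiply occupied site contributes at most $Ce^{-c\beta}$. Summing over their positions gives the third bound.

For the second bound, fix all magnons except number $i+1$ and let $g_i$ run over its allowed positive values. Along this line $\omega$ changes by a bounded factor. Apply Hardy's inequality

$$
\sum_{g\ge1}\frac{|u_g|^2}{g^2}\le4\Big(|u_1|^2+\sum_{g\ge1}|u_{g+1}-u_g|^2\Big).
$$

After summation over $i$ and over the lines, the first term on the right is controlled by $W$. The rest is controlled by the Dirichlet form, since each hop is used at most once. Finally, the number of zero gaps is at most $s$ times the number of multiply occupied sites, which is bounded by $CK$.

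**II. World lines that touch.**

Expanding $e^{-\beta K}$ in the hops writes $Z_L$ as a sum of positive weights over closed paths $n(\tau)$, $0\le\tau\le\beta$. We keep the magnons in cyclic order along a path, so a hop to the right is made by the last magnon on a site. A gap *closes* if it vanishes at some time.

Let $\mathcal W$ be the total weight, without the factor $z^N$, of closed $N$-magnon paths in which at least $N-1$ gaps close and at least $\ell$ sites are visited. We claim that there are $\gamma>0$ and $C_0$ such that, for every $b>0$,

$$
\mathcal W\le C_b\,(C_b\,t^\gamma)^{N-1}e^{C_0M-b\ell t}.\tag{S4}
$$

This is the geometric mean of the two bounds

$$
\mathcal W\le C_b^N e^{M-2b\ell t},\qquad \mathcal W\le(Ct^{2\gamma})^{N-1}e^{CM}.\tag{S5}
$$

*First bound.* By (S1), $h\le\sqrt{n_i(n_j+1)}$ and $d\ge2N$. Each path therefore weighs no more than it does for free bosons. Free boson paths consist of $N$ random walks joined by a permutation [14], and the numbers $r_i$ of sites visited by these walks satisfy $\sum_ir_i\ge\ell$.

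Let $\mathcal G(y,y')$ be the transition kernel of one walk over time $\beta$, weighted by $e^{2btr}$. Its row sums are at most $C_b$ by the reflection principle. Its entries are at most $C_bt$. To see this, split the walk at time $\beta/2$, use $e^{u+u'}\le(e^{2u}+e^{2u'})/2$, and bound the unweighted half by $Ct$.

Hence $\mathrm{Tr}\,\mathcal G^m\le MC_b^m$. For $\zeta=1/(2C_b)$, the cycle expansion of the Bose gas gives

$$
\zeta^Ne^{2b\ell t}\,\mathcal W\le\exp\sum_{m\ge1}\frac{\zeta^m}m\mathrm{Tr}\,\mathcal G^m\le e^M .
$$

*Second bound.* For $N=1$ it follows from (S3), so let $N\ge2$. Put $m=\lceil(N-1)/2\rceil$. Let $X$ be the part of $e^{-\beta K/2}$ due to paths in which at least $m$ gaps close. At least $m$ gaps close in one half of the time interval, so

$$
\mathcal W\le2\|X\|\,\mathrm{Tr}_N\,e^{-\beta K/2}.
$$

We estimate $\|X\|$ by a variant of Davies' weight method [15]. Enlarge each configuration $n$ by a set $\sigma$ of marked gaps, containing all its zero gaps. Marks move with the gaps, and a gap becomes marked when it closes. Let $u_\tau(n,\sigma)$ evolve with the matrix elements (S1), starting with only the zero gaps marked. Then $Xu_0=\sum_{|\sigma|\ge m}u_{\beta/2}(\cdot,\sigma)$.

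For small $\alpha>0$ put $v=\Phi u$, where

$$
\Phi_\tau(n,\sigma)=\prod_{i\notin\sigma}\left(\frac{1+\tau+g_i^2}{1+g_i^2}\right)^{\alpha}\ \prod_{i\in\sigma}\alpha\,(1+\tau+g_i^2)^\alpha .
$$

We have $\partial_\tau\ln\Phi\le2\alpha U$. For a given hop, let $U'$ be the sum of $(1+g)^{-2}$ over the two gaps that it changes, and let $\varrho$ be the ratio of the final to the initial value of $\Phi$. There are two cases.

- If no new mark is created, the reverse hop restores the initial state. The two hops enter $\frac{d}{d\tau}\|v\|^2$ through the combination $\varrho+\varrho^{-1}\le2+C\alpha^2U'$.
- If a new mark is created, a gap goes from $1$ to $0$. Then $\varrho\le C\alpha\le4C\alpha U'$.

For fixed neighbouring configurations, each case gives a partial bijection between the sets of marks. Put $\bar v(n)^2=\sum_\sigma|v(n,\sigma)|^2$. Each gap is changed by at most four hops, so the Cauchy–Schwarz inequality gives

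$$
\frac12\frac d{d\tau}\|v\|^2\le-\langle\bar v,(K-C\alpha U)\bar v\rangle .
$$

By (S3) the right side is nonpositive for a small fixed $\alpha$.

Initially $\Phi\le1$. At $\tau=\beta/2$ and $|\sigma|\ge m$ we have $\Phi\ge[\alpha(\beta/2)^\alpha]^m$ for small $t$. There are at most $2^N$ sets $\sigma$, so

$$
\|X\|\le2^{N/2}[\alpha(\beta/2)^\alpha]^{-m}\le(Ct^\alpha)^{N-1}.
$$

With (S3), this proves the second bound for $\gamma=\alpha/2$.

**III. Finite-size corrections and smoothness.**

We prove that, for all $M$ above a fixed constant,

$$
|\ln Z_L-L\mathcal P|\le Ce^{-c\sqrt M}.\tag{S6}
$$

*Exceptional paths.* A path in which all gaps close visits the whole ring. By (S4) with large $b$, such paths have total weight at most $Ce^{-M}$.

Next let $wL$ be the total displacement of the magnons along a closed path. Multiply hops to the right by $e^{bt}$ and hops to the left by $e^{-bt}$, with $|b|$ small. The hopping operator has norm at most $2N$, so the Hermitian part of the new Hamiltonian is at least $K-2b^2t^2N$. The inequality $|\mathrm{Tr}\,e^{-A}|\le\mathrm{Tr}\,e^{-(A+A^\dagger)/2}$ [16] and (S3) give

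$$
\langle e^{bMw}\rangle\le\langle e^{2b^2N}\rangle\le\langle e^N\rangle^{2b^2}\le e^{Cb^2M}.
$$

Hence $w\ne0$ has probability at most $2e^{-cM}$. We discard both kinds of path.

*Clusters.* In a remaining path, every magnon returns to its own starting point. Cutting at the gaps that never close splits the magnons into *clusters*, each of which is itself a closed path. The same decomposition holds on an open interval. Let $\mu$ give each cluster the weight it has alone, including its factor $z^N$.

Different clusters never share a site. A hop amplitude involves only magnons that share a site with the hopping magnon just before or just after the hop. It therefore depends on one cluster only. Clusters interact through exclusion and through the nonnegative diagonal terms in (S1).

Adding a cluster thus multiplies the weight of a path by at most the $\mu$-weight of that cluster. For any set $\mathcal A$ of clusters this has two consequences:

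1. Some cluster of $\mathcal A$ is present with probability at most $\mu(\mathcal A)$.
2. Given all clusters outside $\mathcal A$, no cluster of $\mathcal A$ is present with probability at least $e^{-\mu(\mathcal A)}$.

Lifting a cluster from the ring to $\mathbb Z$ can only increase its weight, and the lift visits an interval of sites. Divide $\mathbb Z$ into blocks of $\lceil1/t\rceil$ sites. Consider clusters whose interval starts in a given block and ends $q$ blocks later. They fit, without change of weight, on a ring of scaled length at most $2q+3$, and they have $\ell t\ge q-1$. Summing (S4) over $N$, with $b=2C_0+1$, shows that

$$
\text{these clusters have total }\mu\text{-weight at most }Ce^{-q}.\tag{S7}
$$

*Vacant sites.* Call a site *vacant* if it is empty at all times. The weight of a path factorizes at such a site. We use this in a two-copy argument related to disagreement percolation [17].

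Let $Y_m$ be the total weight of closed paths confined to sites $1,\dots,m-1$, and take $m\ge L$. Compare the following two sets:

- pairs consisting of a ring path and a path counted by $Y_m$, in which some site $u\in[1,L/2]$ is vacant in both;
- paths counted by $Y_{m+L}$ in which $u$ and $u+L$ are both vacant for some $u\in[1,L/2]$.

Open the ring at the smallest such $u$ and insert it into the interval at $u$. This preserves the weight and the smallest $u$, and it is a bijection between the two sets.

In either ensemble, a suitable $u$ exists with probability at least $1-Ce^{-c\sqrt M}$. To see this, choose about $\sqrt M/2$ candidates spaced $\lceil\sqrt M/t\rceil$ apart. Call a cluster short if its interval is shorter than this spacing. By property 1 and (S7), a cluster that is not short meets $[1,2L]$ with probability at most $CMe^{-\sqrt M/2}$.

The short clusters that spoil a given candidate have $\mu$-weight at most $C$. These sets of clusters are disjoint for different candidates. By property 2, all candidates are spoiled by short clusters with probability at most $(1-e^{-C})^{c\sqrt M}$.

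We conclude that $Y_{m+L}=Y_mZ_L[1+O(e^{-c\sqrt M})]$, uniformly in $m\ge L$. Iterating and using $m^{-1}\ln Y_m\to\mathcal P$ proves (S6).

*Smoothness.* Fix $t$, and now let $\beta t^2$ vary in $[3/4,5/4]$. Regard $p_M=M^{-1}\ln Z_L$ as a function of $(\beta t^2,x)$. Up to sign, the derivatives of $\ln Z_L$ are joint cumulants of $K/t^2$ and $N$. By (S3), $\langle e^{K/(4t^2)+N}\rangle\le e^{CM}$, so the derivatives of order $r$ are at most $C_rM^r$.

By (S6), $|p_{2M}-p_M|\le Ce^{-c\sqrt M}$. On a fixed rectangle we have the interpolation inequality

$$
\|u\|_{C^j}\le C\,\|u\|_\infty^{1-j/r}\,\|u\|_{C^r}^{j/r},\qquad j<r.\tag{S8}
$$

With $r=2j$ it gives $\|p_{2M}-p_M\|_{C^j}\le C_jM^je^{-c\sqrt M/2}$. Summing over successive doublings of $M$, we find that *every derivative of $\mathcal P/t$ with respect to $(\beta t^2,x)$ is bounded uniformly in $t$.*

**IV. Approximate Bethe states.**

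From now on $\beta=t^{-2}$ and $|\ln t|^3\le M\le C|\ln t|^3$. The error in (S6) is then $O(t^\infty)$, meaning smaller than any power of $t$. We write $\tilde O(t^r)$ for $O(t^rM^C)$. By (S3), the sectors with $N>M^2$ contribute $O(t^\infty)$ to $Z_L$, so we take $N\le M^2$.

*Two magnons.* Put

$$
A(k,q)=\frac{1-\Gamma(k,q)\,e^{i(k-q)/2}}{1-\Gamma_0},\qquad B(k,q)=\frac{e^{-ik}+e^{iq}}{\cos k+\cos q+D}.
$$

For $y<y'$ take

$$
\psi(y,y')=A(k,q)e^{i(ky+qy')}-A(q,k)e^{i(qy+ky')}.
$$

For $y=y'$ multiply the two terms by $B(k,q)$ and $B(q,k)$ respectively.

By (S2), the eigenvalue equation at $y=y'$ reads

$$
(\cos k+\cos q+D)\,\psi(y,y)=\psi(y-1,y)+\psi(y,y+1),
$$

which holds by the choice of $B$. Write the formula for $y<y'$ as $e^{i(k+q)(y+y')/2}u(y'-y)$. The equation at $y'=y+1$ then reduces to $u(0)=\Gamma u(1)$, which holds by the choice of $A$. So $\psi$ has energy $e(k)+e(q)$, and $A(q,k)/A(k,q)=e^{i\theta(k,q)}$ with $\theta$ as in (2).

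*Many magnons.* Let $\Lambda=t^2M^2$ and $\rho=2tM$. Let $I$ run over sets of $N$ distinct momenta $p_j\in\frac{2\pi}L(\mathbb Z+\frac{N-1}2)$ in $(-\pi,\pi]$ with $\sum_je(p_j)\le\Lambda$. By the contraction principle, the equations

$$
k_j+\frac1L\sum_l\theta(k_j,k_l)=p_j\tag{S9}
$$

have a unique solution with $|k_j|\le\rho$. It satisfies $|k_j-p_j|\le CN\rho/L$. Put $E_I=\sum_je(k_j)$.

For a configuration $y_1\le\dots\le y_N$, let $\sigma=\{i:y_i=y_{i+1}\}$ and define

$$
\psi_I(y)=L^{-N/2}\sum_P\mathrm{sgn}(P)\,m_\sigma(k_P)\,e^{ik_P\cdot y},\qquad
m_\sigma(k)=\prod_{i<j}A(k_i,k_j)\prod_{i\in\sigma}B(k_i,k_{i+1}).\tag{S10}
$$

The sum is over permutations. We set $\psi_I=0$ if some site holds three or more magnons. Equation (S9) says that (S10) does not depend on the bond at which the ring is cut.

Let $\chi_r$ project onto configurations having three magnons within distance $r$. Outside the range of $\chi_2$, the magnons form singles and pairs separated by gaps of at least $2$. There $K$ is a sum of one- and two-magnon operators. Grouping the permutations by transpositions within the pairs shows that $K\psi_I=E_I\psi_I$ at these configurations.

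Define $\Psi v=\sum_Iv_I\psi_I$. Let $\Psi_0$ be the same map with $k=p$ and $m_\sigma=1$. It is an isometry onto the spectral subspace $K_F\le\Lambda$. We claim the operator norm bounds

$$
\|\Psi-\Psi_0\|=\tilde O(t^{1/2}),\qquad\|\chi_3\Psi\|=\tilde O(t^4).\tag{S11}
$$

*Proof of (S11).* Consider

$$
u(y)=L^{-N/2}\sum_Iv_I\sum_P\mathrm{sgn}(P)\,b(p_P)\,e^{ip_P\cdot y},
$$

where $|b|\le1$ and $b$ is symmetric in all but $j$ selected arguments. Let $\Omega$ be a set of configurations on which $r$ of the selected coordinates are each at a prescribed distance from the preceding coordinate, which is also selected. Then

$$
\sum_{y\in\Omega}|u(y)|^2\le N^j(C\rho)^r\|v\|^2.\tag{S12}
$$

Indeed, Parseval's identity bounds the sum over $(\mathbb Z/L)^N$ by $N!\,\|v\|^2$. Antisymmetry in the other coordinates gains a factor $1/(N-j)!$. Each variable carries at most $C\rho L$ frequencies, so fixing it rather than summing over it gains a factor $C\rho$.

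In (S10) choose coordinates in $[1,2L]$, and write $e^{ik\cdot y}=e^{ip\cdot y}e^{i(k-p)\cdot y}$. Expand the last factor in powers of $k-p$, and expand $m_\sigma$ in powers of $k$. Powers of $y$ are bounded pointwise by powers of $2L$. Each monomial in $k$ and $k-p$ is symmetric in the arguments that it does not contain, so (S12) applies to it.

In norm, each power of $k$ then costs $\sqrt N\rho$. The series for $e^{i(k-p)\cdot y}$ has a constant term, and its other terms cost $e^{CN^{5/2}\rho}-1=\tilde O(t)$ in total.

For a power series $m=\sum_\alpha m_\alpha k^\alpha$, use the submultiplicative norm $\sum_\alpha|m_\alpha|R^{|\alpha|}$ with $R=cN^{-2}$. Since $A(0,0)=1$, the norm of $A$ is at most $1+CR$, and that of $m_\sigma$ is at most $C^{1+|\sigma|}$. The terms of degree at least $j$ therefore cost at most $C^{1+|\sigma|}(CN^{5/2}\rho)^j$.

Each element of $\sigma$ can be chosen in at most $N$ ways. It imposes one constraint, which costs $(CN^2\rho)^{1/2}$. The sum over nonempty $\sigma$ is thus $\tilde O(t^{1/2})$. For empty $\sigma$ the constant term is $\Psi_0$, and the rest is $\tilde O(t)$. This proves the first bound.

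For the second bound, cut the ring inside a long gap, which exists because $L\gg N$. Fix a triple with $y_{i+1}=y_i+d_1$ and $y_{i+2}=y_i+d_2$, where $0\le d_1\le d_2\le3$. There are at most $CN$ choices. Absorb $e^{i(d_1k_{i+1}+d_2k_{i+2})}$ into $m_\sigma$.

The remaining exponential is symmetric in $k_i,k_{i+1},k_{i+2}$, so we may antisymmetrize $m_\sigma$ in these variables. An antisymmetric power series in three variables has no terms of degree below three. This gives a factor $\tilde O(t^3)$. The two constraints on the triple give a further factor $\tilde O(t)$ by (S12). The other elements of $\sigma$ are summed as before, and (S11) follows.

*Eigenvalues.* Let $E=\mathrm{diag}(E_I)$ and $R=K\Psi-\Psi E$. Since $R=\chi_2K\chi_3\Psi-\chi_2\Psi E$ and $\|K\|\le CN$, we have

$$
\|R\|=\tilde O(t^4),\qquad\|\Psi^\dagger R\|\le\|\chi_2\Psi\|\,\|R\|=\tilde O(t^8).
$$

Put $\Theta=(\Psi^\dagger\Psi)^{1/2}=1+o(1)$. Then $V=\Psi\Theta^{-1}$ is an isometry, and $K_1=V^\dagger KV$ satisfies

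$$
K_1\Theta-\Theta E=\Theta^{-1}\Psi^\dagger R .
$$

Following Ref. [18], take the expectation of this identity in a unit eigenvector of $K_1-E$ with eigenvalue $\delta$. The commutator $[E,\Theta]$ has imaginary expectation, so the real part of the left side is $\delta\langle\Theta\rangle$. Hence $\|K_1-E\|=\tilde O(t^8)$.

Let $Q=1-VV^\dagger$ and $\phi=Q\phi$. By (S11), $\|\Psi_0^\dagger\phi\|=o(1)\|\phi\|$. By (S3), $K\ge c\Lambda(1-\Psi_0\Psi_0^\dagger)$. Together these give $QKQ\ge c\Lambda Q$.

Moreover $QKV=Q\chi_2R\Theta^{-1}$, and $\chi_2\le4U\le CK$. Therefore

$$
2|\langle\phi,KVv\rangle|\le\tfrac12\langle\phi,K\phi\rangle+\tilde O(t^8)\|v\|^2,
$$

and so

$$
K\ge\left(E-\tilde O(t^8)\right)\oplus\tfrac12QKQ .
$$

Order the numbers $E_I$ as $E_1\le E_2\le\cdots$, and set $E_n=\infty$ beyond the last. By the min–max principle, the $n$-th eigenvalue of $K$ lies between $\min\{E_n-\tilde O(t^8),c\Lambda\}$ and $E_n+\tilde O(t^8)$. By (S3), eigenvalues above $c\Lambda$ contribute at most $e^{CM-cM^2/2}$ to $Z_L$. We obtain

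$$
\ln Z_L=\ln Z_B+\tilde O(t^6),\qquad Z_B=\sum_{N\le M^2}z^N\sum_Ie^{-\beta E_I}.\tag{S13}
$$

**V. Summation over the Bethe states.**

Rescale $k_j=t\kappa_j$ and $p_j\to tp_j$. Equation (S9) becomes $\kappa_j+M^{-1}\sum_l\theta_t(\kappa_j,\kappa_l)=p_j$, where $\theta_t$ is of order $t$. Iteration gives

$$
\beta E_I=\sum_jp_j^2+M\,\mathcal U(q)+\tilde O(t^6),\qquad \mathcal U=\sum_{r=1}^5t^r\,\mathcal U_r,\qquad q_i=\frac1M\sum_jp_j^i .
$$

The $\mathcal U_r$ are polynomials in finitely many moments $q_0,q_1,\dots$ and do not depend on $M$.

Expand $e^{-M\mathcal U}$ through order $t^5$, and then remove the cut-offs on $N$ and $I$. The Gaussian weights make the cost of removal $O(t^\infty)$. What remains are free-fermion averages of polynomials in $q$.

The lattice of allowed momenta depends on the parity of $N$, so we insert the projectors $[1\pm(-1)^N]/2$. In the two terms containing $(-1)^N$, each mode has relative weight

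$$
\frac{|1-ze^{-p^2}|}{1+ze^{-p^2}}\le1 .
$$

This ratio is at most $e^{-c}$ for the $cM$ or more modes with $|p|\le1$. The polynomial insertions involve a bounded number of modes, so these two terms are $O(M^Ce^{-cM})$ relative to the others.

In the other two terms the modes are independent. The summands are analytic in a strip, so Poisson summation replaces momentum sums by integrals with error $O(M^Ce^{-cM})$. To this accuracy both terms give the same moments. The cumulants of $Mq$ are the derivatives at $h=0$ of $M\varphi(h)$, where

$$
\varphi(h)=\int\frac{dp}{2\pi}\ln\left(1+e^{x-p^2+\sum_ih_ip^i}\right)
$$

is understood as a formal series in $h$.

In the linked cluster expansion of $\ln\langle e^{-M\mathcal U}\rangle$, each vertex $\mathcal U_r$ carries a factor $M$. Each cumulant of $q$ of order $j$ carries a factor $M^{1-j}$. A connected graph with $l$ loops thus carries $M^{1-l}$. Together with (S6) and (S13), this gives

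$$
\frac{\mathcal P}t=G_{3/2}+\sum_{r=1}^5t^r\sum_{l=0}^{l_0}\gamma_{r,l}(x)\,M^{-l}+\tilde O(t^6),\tag{S14}
$$

with a fixed $l_0$ and bounded coefficients $\gamma_{r,l}$.

The left side does not depend on $L$. Apply (S14) to $L,2L,\dots,(l_0+1)L$. Take the linear combination, with coefficients summing to one, that cancels all terms with $l\ge1$. Only the tree graphs $\gamma_{r,0}$ remain. A related tree expansion of the Yang–Yang equation appears in Ref. [19].

As a formal series, the sum of trees, including $\varphi(0)=G_{3/2}$, is the stationary value of $\varphi(h)-h\cdot q-\mathcal U(q)$. Write $\varphi$ by the Gibbs variational formula and recall the definition of $\mathcal U$. Through order $t^5$, the sum of trees is then the stationary value of

$$
\int\frac{dp}{2\pi}\Big\{-n\ln n-(1-n)\ln(1-n)-n\,[e_t(\kappa(p))-x]\Big\}
$$

over occupations $n(p)$, where

$$
\kappa(p)+\int\frac{dp'}{2\pi}\,n(p')\,\theta_t(\kappa(p),\kappa(p'))=p .
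$$

Change variables to $\kappa$, and put $\varrho_*=(2\pi)^{-1}dp/d\kappa$ and $\varrho=n\varrho_*$. The constraint becomes

$$
2\pi\varrho_*(\kappa)=1+\int\partial_\kappa\theta_t(\kappa,\kappa')\,\varrho(\kappa')\,d\kappa' .
$$

With $n=(1+e^\varepsilon)^{-1}$, the functional and its variation are

$$
\int\left[\varrho\,(\varepsilon-e_t+x)+\varrho_*\ln(1+e^{-\varepsilon})\right]d\kappa,\qquad
\int\left[\delta\varrho\,(\varepsilon-e_t+x)+\delta\varrho_*\ln(1+e^{-\varepsilon})\right]d\kappa .
$$

Eliminating $\delta\varrho_*$ by the constraint gives the first equation of (4). Substituting it back into the functional gives the second. Hence $\gamma_{r,0}=F_r$, which proves (5) with $\mathcal R=\tilde O(t^9)$.

By Section III, $\mathcal R/t^3$ has uniformly bounded derivatives of every order in $(\beta t^2,x)$. Its supremum is $\tilde O(t^6)$. Inequality (S8), with $r$ large, gives the derivative bounds and completes the proof of the theorem.

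To obtain (6), write $F=\sum_r t^rF_r$ and insert (3) into (4):

$$
\varepsilon=\kappa^2-x+atF-\frac{t^2\kappa^4}{12}+t^3\left[(b_2-3b_1)\kappa^2G_{3/2}-\frac{3b_1}2G_{5/2}\right]+O(t^4).
$$

Without the bracket, $F=\phi(x-atF)$ with $\phi=G_{3/2}+t^2G_{5/2}/16+O(t^4)$. Lagrange inversion gives

$$
F=\sum_{j\ge1}\frac{(-at)^{j-1}}{j!}\,\partial_x^{\,j-1}\phi^j .
$$

The bracket adds $t^3\left[\frac32b_1(G_{3/2}G_{5/2})'-\frac12b_2G_{3/2}^2\right]$.

**VI. Optimality of the remainder.**

Let $S=1/2$ and $\Delta=D=0$. Then $\Psi=\Psi_0$ and $K=K_F+\lambda V_3$, with $V_3=\sum_jn_jn_{j+1}n_{j+2}$. By (S2), $V_3\le K_F/2$.

Put $\Pi_0=\Psi_0\Psi_0^\dagger$ and $Q=1-\Pi_0$; both commute with $K_F$. Positivity of $V_3$ gives $V_3\ge\frac12\Pi_0V_3\Pi_0-QV_3Q$. Hence

$$
K_F+V_3\ge\Pi_0\left(K_F+\tfrac12V_3\right)\Pi_0+\tfrac12QK_FQ .
$$

The second block contributes $O(t^\infty)$ to the trace. By (S11), $\beta\|\Pi_0V_3\Pi_0\|\le1$ for small $t$. The Golden–Thompson inequality [16] and $e^{-u}\le1-u/2$ for $0\le u\le1$ give

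$$
Z_L(\lambda=1)\le Z_L(\lambda=0)\left[1-\tfrac14\beta\langle V_3\rangle_0+O(t^\infty)\right].
$$

Here $\langle\cdot\rangle_0$ is the Gibbs average at $\lambda=0$. Treat the parity of $N$ and the momentum sums as in Section V. Wick's theorem then gives

$$
\frac{\langle V_3\rangle_0}L=\frac16\int_{[-\pi,\pi]^3}\prod_{i=1}^3\frac{dk_i}{2\pi\,(1+e^{\beta e(k_i)-x})}\prod_{i<j}\left|e^{ik_i}-e^{ik_j}\right|^2+O(t^\infty)\ge c\,t^9,
$$

where the lower bound comes from the region $|k_i|\le t$. With (S6), this proves (9).
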